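# Displacement correlations in flowing amorphous solids: An exact principal component spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the principal component analysis (PCA) of nonaffine displacements in athermal elastoplastic models with Eshelby interactions. Simulations have identified the leading principal directions with soft modes of the elastic propagator and suggested their weight as an order parameter. We prove that, at any disorder strength, all long-wavelength eigenvalues are fixed by the fluctuations and the linear response of the mean plastic strain. At fixed observation time, the suggested order parameter vanishes with system size as $1/\ln L$. The soft eigenvalues per unit strain are bounded below by the squared logarithmic slope of the flow curve. For a Herschel–Bulkley material they therefore diverge at least as $(\Sigma-\Sigma_c)^{-2}$ at the yield stress. For thresholds renewed in time, we also prove that the soft modes explain all but a fraction $O(\ln L/\sqrt t)$ of the variance.

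## 1. Introduction

Amorphous solids flow through local rearrangements that are coupled by long-ranged elastic fields. The resulting displacements are correlated across the whole sample, which makes them a natural subject for dimensionality reduction. Ruscher and Rottler [1] applied PCA to a simulated two-dimensional glass. Their first four plastic eigenvectors were horizontal and vertical bands lying in the null space of the Eshelby propagator. They proposed the weight of the first two as an order parameter for plastic flow. Their study used one system size and did not predict the eigenvalues.

The role of the null space had been pointed out by Tyukodi *et al.* [2], who argued that modes without a restoring force diffuse and eventually dominate. Lattice simulations show two diffusive regimes. The displacement diffusivity grows as $L^{1.05}$ over short strain intervals, which avalanches account for, and as $L^{1.5}$ to $L^{1.6}$ over long ones [3, 4]. Analytical work on spatial correlations has relied on approximate linearized Langevin equations [5], or has treated quiescent systems, where strain correlations follow from the viscoelastic response [6, 7]. We know of no exact expression for the spectrum in the nonlinear driven problem.

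Here we obtain such an expression, with an error bound, and use it to find the size dependence of the order parameter. We then show that the leading eigenvalues must diverge at yielding, and give conditions under which the soft modes provably dominate. The first derivation adapts ideas from the fluctuation theory of linear elliptic equations in random media [8, 9] to a flow that may soften and avalanche. The second combines it with a sequential Cramér–Rao argument [10], in the spirit of finite-size bounds for disordered systems [11] and of fluctuation–response inequalities [12]. All results are analytical.

## 2. Model System and PCA

### 2.1 Elastoplastic model

We consider a periodic lattice of $N=L^2$ sites with plastic shear strains $\varepsilon_x(t)$, initially zero. Angular brackets denote the disorder average, and

$$(f,h)=\frac1N\sum_x f_x^*h_x,\qquad \|f\|_j=\Big(\frac1N\sum_x|f_x|^j\Big)^{1/j},\qquad \hat f(q)=(e_q,f).$$

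Here $e_q(x)=e^{iq\cdot x}$, and $q=2\pi k/L\in(-\pi,\pi]^2$ with $k$ an integer vector.

The medium is incompressible, has unit shear modulus and is discretized by finite differences. With $Q_i=2\sin(q_i/2)$ and $Q^2=Q_1^2+Q_2^2$, force balance gives the stream function $(Q_1^2-Q_2^2)\hat\varepsilon/Q^4$. The shear stress $\sigma$ and the nonaffine displacement $u$ then obey, for $q\ne0$,

$$\sigma=\Sigma(t)-K\varepsilon,\qquad K(q)=\frac{4Q_1^2Q_2^2}{Q^4},\qquad |\hat u(q)|^2=\frac{1-K(q)}{Q^2}\,|\hat\varepsilon(q)|^2. \tag{1}$$

The value $K(0)=K_0$ selects the protocol. For $K_0=0$, $\Sigma(t)$ is an imposed stress, and for $K_0=1$ it is an imposed strain. We call a mode $q\neq0$ *soft* if $K(q)=0$, and *stiff* otherwise.

Each site follows a flow rule

$$\dot\varepsilon_x=f(\sigma_x,\varepsilon_x,t;g_x), \tag{2}$$

where the $g_x$ are independent standard Gaussian vectors that encode the disorder. We write $\alpha=\partial_\sigma f$, $a=\partial_\varepsilon f$ and $v=\nabla_gf$. We assume that these three quantities, and the gradients of $\alpha$ and $a$ with respect to $(\sigma,\varepsilon,g)$, are continuous and bounded by a constant $A$. No smallness or sign condition is imposed.

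Our main example is the threshold rule

$$\dot\varepsilon_x=\Phi(\sigma_x-Y_x),\qquad Y_x=Y^0(z_x)+\sum_{n\ge0}\xi_{x,n}\,b(z_x-n). \tag{3}$$

The functions $\Phi$, $Y^0$ and $b$ have bounded continuous first and second derivatives, and $Y^0$ is bounded. The bump $b\ge0$ is supported in $[-1,1]$ and satisfies $\sum_{n\in\mathbb Z}b(z-n)=1$.

The thresholds $\xi_{x,n}=\Xi(g_{x,n})$ are independent, with $\Xi$ and $\Xi'$ bounded and continuous. Their density $P$ is continuously differentiable and has finite Fisher information $I=\int P'^2/P$. One such density is $P\propto\cos^2(\pi\xi/\xi_0)$ on $|\xi|<\xi_0/2$. We consider two versions of (3).

i) *Quenched thresholds*: $z_x=\varepsilon_x$. Here $\Phi(y)$ is convex, vanishes for $y\le0$, is positive for $y>0$, and differs from $\max(y,0)$ by a bounded amount. An example is $y-\arctan y$ for $y>0$. This is the equation of motion of [2] with its corner rounded. Steep drops of $Y^0$ produce local instabilities.

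ii) *Annealed thresholds*: $z_x=t$ and $0<c_-\le\Phi'\le c_+$. The flow rule is nonlinear, but it does not soften.

At fixed $L$ and $t$ the strains are bounded, so only finitely many thresholds matter.

### 2.2 PCA

We analyse the displacement accumulated between times $t_1<t_2\le T$, and write $\Delta$ for this increment. We use the exact covariance matrix, which is the limit of many independent snapshots. Translation invariance makes its eigenvectors plane waves, as is familiar from spatial PCA [13]. By (1), the nonzero eigenvalues per site are

$$\lambda_k=\frac{1-K(q)}{NQ^2}\,S(q),\qquad S(q)=N\,\mathrm{Var}\,\Delta\hat\varepsilon(q). \tag{4}$$

The problem is to determine $S(q)$.

## 3. Soft vs. stiff modes

### 3.1 The spectrum at long wavelengths

We introduce two macroscopic observables. They are the fluctuation of the mean plastic strain $\bar\varepsilon=\hat\varepsilon(0)$ and its response to the loading,

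$$\eta(t)=\sqrt N\,[\bar\varepsilon(t)-\langle\bar\varepsilon(t)\rangle],\qquad \chi(t,s)=\frac{\delta\langle\bar\varepsilon(t)\rangle}{\delta\Sigma(s)}.$$

For $0\le\kappa\le1$, we define $\eta_\kappa$ and $V(\kappa)$ by

$$\eta_\kappa(t)+(\kappa-K_0)\int_0^t\chi(t,s)\,\eta_\kappa(s)\,ds=\eta(t),\qquad V(\kappa)=\langle(\Delta\eta_\kappa)^2\rangle. \tag{5}$$

**Result 1.** *For every flow rule (2), every continuous loading history, every $L$ and every $q\neq0$,*

$$\big|S(q)-V(K(q))\big|\le c\,|q|\sqrt{\ln(8/|q|)}. \tag{6}$$

Throughout this section, $c$ denotes constants that depend only on $A$ and $T$. Equation (6) says that a long-wavelength mode fluctuates like the whole sample would if it were attached to a spring of stiffness $K(q)$.

### 3.2 Derivation

We need two known facts. First, the multipliers $Q_i^2/Q^2$, set to zero at $q=0$, have norm at most 3 on $\ell^4$ and $\ell^{4/3}$ for every $L$ [14, Theorem 1]. The operator $K$ is four times their product plus $K_0$ times the spatial average. Its norm is thus at most 37 on these spaces, and at most 1 on $\ell^2$.

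Second, a continuously differentiable function $F$ of a standard Gaussian vector $g$, with square-integrable gradient, satisfies [15]

$$\mathrm{Var}\,F=\int_0^1\big\langle\nabla F(g)\cdot\nabla F(g^\rho)^*\big\rangle\,d\rho\;\le\;\langle|\nabla F|^2\rangle. \tag{7}$$

Here $g^\rho=\rho g+\sqrt{1-\rho^2}\,g'$, and $g'$ is an independent copy of $g$. In particular, a bound $|\delta F|\le c\|\delta g\|_2$ on first variations implies $\mathrm{Var}\,F\le c^2/N$.

*Sensitivity of a mode.* Under a small added stress $h_x(t)$ and a change $\delta g$ of the disorder,

$$\delta\dot\varepsilon=(a-\alpha K)\,\delta\varepsilon+\alpha h+v\cdot\delta g. \tag{8}$$

Let $\phi(s)$ solve the adjoint equation $-\partial_s\phi=a\phi-K(\alpha\phi)$ with $\phi(t)=e_q$. Differentiating $(\phi,\delta\varepsilon)$ in time gives

$$\delta\hat\varepsilon(q,t)=\int_0^t(\phi,\;\alpha h+v\cdot\delta g)\,ds. \tag{9}$$

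We factor out the plane wave, $\phi=e_q\psi^q$, and let $K_q$ be the multiplier $p\mapsto K(p+q)$. Then

$$-\partial_s\psi^q(t,s)=a\psi^q-K_q(\alpha\psi^q),\qquad\psi^q(t,t)=1. \tag{10}$$

Gronwall's inequality gives $\|\psi^q\|_2\le c$ and $\|\psi^0\|_4\le c$ in every realization. By (9) and translation invariance, $\chi(t,s)=\langle\alpha_x(s)\psi^0_x(t,s)\rangle$ for any site $x$, so $|\chi|\le c$.

*An approximate solution.* Set $\kappa=K(q)$ and $\kappa'=\kappa-K_0$. Let $r(t,s)$ be the Volterra resolvent, defined by $(1+r)(1+\kappa'\chi)=1$, so that $\eta_\kappa=(1+r)\eta$. It is deterministic, and its Neumann series shows that $r$ and $\partial_\kappa r$ are bounded by $c$. Define

$$\Psi(t,s)=\psi^0(t,s)+\int_s^t r(t,s')\,\psi^0(s',s)\,ds'.$$

From (10) at $q=0$ we find $\Psi(t,t)=1$ and

$$-\partial_s\Psi=a\Psi-K(\alpha\Psi)+r(t,s).$$

We split $\alpha\Psi=m+w$ into its mean $m=\langle\alpha_x\Psi_x\rangle$ and a centered field $w$. As a kernel, $m=(1+r)\chi$, so the resolvent identity reads $r=-\kappa'm$. Since $m$ is uniform in space, $(K_q-K)m=\kappa'm$. These two terms cancel, leaving

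$$-\partial_s\Psi=a\Psi-K_q(\alpha\Psi)+(K_q-K)w. \tag{11}$$

Thus $\Psi$ solves (10) up to a source that involves only fluctuations.

*Size of the source.* Equation (8) gives $\|\delta\varepsilon\|_2\le c\|\delta g\|_2$. The same bound then holds for $\delta\sigma$, $\delta a$ and $\delta\alpha$. The variation $\delta\psi^0$ vanishes at $s=t$ and obeys (10) at $q=0$ with the extra source $\psi^0\delta a-K(\psi^0\delta\alpha)$. By Hölder's inequality, the $\ell^{4/3}$ norm of this source is at most

$$\|\psi^0\|_4\big(\|\delta a\|_2+37\|\delta\alpha\|_2\big)\le c\|\delta g\|_2.$$

Gronwall's inequality in $\ell^{4/3}$ yields $\|\delta\psi^0\|_{4/3}\le c\|\delta g\|_2$, and hence $\|\delta w\|_{4/3}\le c\|\delta g\|_2$. We have $|\delta\hat w(p)|\le\|\delta w\|_{4/3}$ and $\langle\hat w(p)\rangle=0$. Therefore (7) implies

$$\langle|\hat w(p)|^2\rangle\le c/N\quad\text{for all }p,\text{ including }p=0.$$

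Away from the origin, $|\nabla K(p)|\le c/|p|$. It follows that $|K(p+q)-K(p)|\le c\min(1,|q|/|p|)$. Parseval's identity and $|q|\ge2\pi/L$ now give

$$\big\langle\|(K_q-K)w\|_2^2\big\rangle\le\frac cN\sum_p\min\Big(1,\frac{|q|^2}{|p|^2}\Big)\le c\,|q|^2\ln(8/|q|).$$

Subtracting (10) from (11) and applying Gronwall's inequality in $\ell^2$, we obtain

$$\big\langle\|\psi^q-\Psi\|_2^2\big\rangle\le c\,|q|^2\ln(8/|q|). \tag{12}$$

*The variance.* By (9), and by an exchange of the time integrals for $\eta_\kappa$,

$$\nabla_{g_x}\sqrt N\,\hat\varepsilon(q,t)=\frac{e^{-iq\cdot x}}{\sqrt N}\int_0^t(\psi^q_x)^*\,v_x\,ds,\qquad \nabla_{g_x}\eta_\kappa(t)=\frac1{\sqrt N}\int_0^t\Psi_x\,v_x\,ds.$$

We insert the increments of these expressions in (7). The phase $e^{-iq\cdot x}$ cancels against its conjugate. Hence $S(q)$ and $V(\kappa)$ are the same quadratic functional, evaluated at $\psi^q$ and at $\Psi$ respectively. Both fields are bounded in $\ell^2$, and $|v|\le A$. The Cauchy–Schwarz inequality and (12) then prove (6). The same formulas show that $S$, $V$ and $|dV/d\kappa|$ are bounded by $c$.

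### 3.3 Explained variance and order parameter

Let $\theta$ be the polar angle of $k$. Since $K(q)=\sin^22\theta+O(|q|^2)$, equations (4) and (6) give the spectrum

$$\lambda_k=\frac{\cos^22\theta\;V(\sin^22\theta)}{4\pi^2|k|^2}+O\!\left(\frac{\sqrt{\ln(8/|q|)}}{L\,|k|}\right). \tag{13}$$

The errors sum to $O(1)$ over all $k$. Comparing the remaining lattice sum with an integral, we find the total variance

$$\sum_k\lambda_k=\frac{\Gamma}{4\pi^2}\ln L+O(1),\qquad\Gamma=\int_0^{2\pi}\cos^22\theta\;V(\sin^22\theta)\,d\theta. \tag{14}$$

We suppose that $V(0)$ stays away from zero as $L\to\infty$; Section 4 gives sufficient conditions. Then $\Gamma$ does too, because $V$ is nonnegative and Lipschitz.

Equation (13) contains predictions that are independent of the flow rule. At large $L$, the soft eigenvalues are in the ratios $1:\frac14:\frac19:\cdots$. The four modes with $|k|=1$ therefore carry a fraction $6/\pi^2$ of the variance in the null space. These four are exactly degenerate, since the model is symmetric under exchange of the axes. Their splitting into two pairs in [1] must come from effects absent here, such as convection or the tilt of the cell.

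The order parameter of [1] is $QPC_{12}=\langle X/W\rangle$. Here $W=\|\Delta u\|_2^2$ normalizes each snapshot, and $X\le W$ is the part carried by the modes $k=(0,\pm1)$. We set the ratio to zero if $W=0$. We claim that

$$QPC_{12}=\frac{2V(0)}{\Gamma\ln L}+O\big((\ln L)^{-3/2}\big). \tag{15}$$

To see this, note from (1) and (8) that

$$|\delta W|^2\le c\,\|\delta g\|_2^2\sum_{q\ne0}Q^{-4}|\Delta\hat\varepsilon(q)|^2.$$

Equation (7) and $S\le c$ give $\mathrm{Var}\,W\le cN^{-2}\sum_{q\neq0}Q^{-4}\le c$. Using $(X/W)^2\le X/W$, we then have

$$\Big|QPC_{12}-\frac{\langle X\rangle}{\langle W\rangle}\Big|=\frac{|\langle(X/W)(\langle W\rangle-W)\rangle|}{\langle W\rangle}\le\frac{c\sqrt{QPC_{12}}}{\ln L}.$$

Together with (13) and (14), this proves (15).

At fixed observation time, the order parameter thus vanishes in the thermodynamic limit. Band-shaped eigenvectors are also not sufficient evidence of shear banding. Independent plastic events have a flat $S(q)$, and (4) already ranks the same four modes first. The effect of interactions is seen instead in the dependence of $V$ on $\kappa$.

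## 4. Effect of strain accumulation and applied stress

We now turn to the threshold rule (3) at constant imposed stress $\Sigma$, so that $K_0=0$. We use the interval $[0,t]$ and write $\gamma=\langle\bar\varepsilon(t)\rangle$.

### 4.1 A lower bound on the soft eigenvalues

Let $R(q)$ be the linear response of $\langle\hat\varepsilon(q,t)\rangle$ to a constant added stress $e_q$.

**Result 2.** *For both versions of (3), and for all $L$, $t$ and $q$,*

$$S(q)\ge\frac{|R(q)|^2}{I\,(\langle z_x(t)\rangle+2)}. \tag{16}$$

*For quenched thresholds, define $D=V(0)/(\gamma+2)$. Then*

$$\lambda_{(n,0)}=\frac{(\gamma+2)D}{4\pi^2n^2}+O\Big(\frac{\sqrt{\ln L}}{L}\Big),\qquad D\ge\frac1I\left[\frac{\partial\ln(\gamma+2)}{\partial\Sigma}\right]^2. \tag{17}$$

The derivation uses the fact that the bumps sum to one. Adding a constant stress $h_x$ is then equivalent to replacing every $\xi_{x,n}$ by $\xi_{x,n}-h_x$. Integration by parts with the score $\ell=-P'/P$ gives

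$$R(q)=-\sum_{x,n}e_q(x)\,\big\langle\hat\varepsilon(q,t)\,\ell(\xi_{x,n})\big\rangle,\qquad\langle\ell\rangle=0,\quad\langle\ell^2\rangle=I.$$

Let $\tau_{x,n}$ be the first time at which $z_x\ge n-1$. By uniqueness of solutions, neither this time nor the trajectory up to it depends on $\xi_{x,n}$. Realizations with $\tau_{x,n}>t$ therefore contribute nothing, and

$$R(q)=-\langle\hat\varepsilon(q,t)\,Z\rangle,\qquad Z=\sum_{x,n}e_q(x)\,\ell(\xi_{x,n})\,\mathbf 1[\tau_{x,n}\le t],\qquad\langle Z\rangle=0.$$

Distinct terms of $Z$ are uncorrelated. Indeed, for two labels $i\ne j$, we split the event that both times are at most $t$ into $\{\tau_i\le\tau_j\le t\}$ and $\{\tau_j<\tau_i\le t\}$. The first event does not depend on $\xi_j$, and the second does not depend on $\xi_i$. In each case one score averages to zero.

Because $z_x$ never decreases, at most $z_x(t)+2$ indicators are nonzero at site $x$. Hence $\langle|Z|^2\rangle\le NI(\langle z_x(t)\rangle+2)$, and the Cauchy–Schwarz inequality proves (16). At $q=0$ we have $S(0)=V(0)$ and $R(0)=\partial\gamma/\partial\Sigma$. This gives the bound on $D$, and (13) transfers it to the soft modes.

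### 4.2 Divergence at yielding

Integrating the square root of (17), we find for any $\Sigma_1<\Sigma_2$ that

$$\int_{\Sigma_1}^{\Sigma_2}\sqrt D\,d\Sigma\;\ge\;\frac1{\sqrt I}\,\ln\frac{\gamma(\Sigma_2)+2}{\gamma(\Sigma_1)+2}. \tag{18}$$

For $\Sigma_1\le\inf Y$ nothing moves. For $\Sigma_2>\sup Y$, Jensen's inequality gives $\gamma\ge\Phi(\Sigma_2-\sup Y)\,t$. The maximum of $D$ between these stresses therefore grows at least as $\ln^2t$, uniformly in $L$. So the variance of the soft modes per unit strain is unbounded, with no assumption about a steady state.

Suppose further that a flow curve exists, meaning that $\gamma/t\to\dot\gamma(\Sigma)$ when $L\to\infty$ and then $t\to\infty$. Suppose also that it has the Herschel–Bulkley form $\dot\gamma\propto(\Sigma-\Sigma_c)^\beta$ near the yield stress. In that limit, (18) gives

$$\liminf\;\max_{\delta\le\Sigma-\Sigma_c\le2\delta}D\;\ge\;\frac{(\beta\ln2)^2}{I\,\delta^2}\,[1+o(1)],\qquad\delta\to0. \tag{19}$$

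Any power law $D\propto(\Sigma-\Sigma_c)^{-y}$ must have $y\ge2$.

Independent avalanches would give a weaker divergence. The variance per unit strain would then scale like their cutoff size, $(\Sigma-\Sigma_c)^{-\nu d_f}$. The values $\nu\approx1.16$ and $d_f\approx1.10$ measured in lattice automata [16] give $\nu d_f\approx1.3$. If these exponents apply to (3), independent avalanches cannot describe long intervals, and a second regime must exist.

Heuristically, cutting off (19) at $\delta\sim L^{-1/\nu}$ gives $L^{2/\nu}\approx L^{1.7}$. This is close to the long-interval diffusivities of [3, 4], though slightly steeper. We do not prove this finite-size extrapolation.

The bound (17) is nearly attained at weak disorder. Take $Y^0$ constant and work to first order in the centered thresholds $\xi'_{x,n}$. Then

$$\dot\eta=-\frac{\Phi'}{\sqrt N}\sum_{x,n}\xi'_{x,n}\,b(\dot\gamma t-n).$$

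Since $\int b=1$, long intervals have $D\to(\Phi'/\dot\gamma)^2\,\mathrm{Var}\,\xi$. The two sides of the bound differ by the factor $I\,\mathrm{Var}\,\xi$, which equals $\pi^2/3-2\approx1.29$ for the $\cos^2$ density.

### 4.3 Selection of the soft modes

To establish that the soft modes dominate, we also need to control the stiff ones. For annealed thresholds this can be done uniformly in size and time.

**Result 3.** *For annealed thresholds there are constants $c_1,c_2>0$, independent of $L$ and $t\ge1$, such that*

$$S(q)\le c_1\min\big(t,\,1/K(q)\big)\ \text{ for all }q,\qquad S(q)\ge c_2t\ \text{ for soft }q. \tag{20}$$

In this case $a=0$, so the adjoint field is $\phi(s)=e_q-K\zeta(s)$ with $\zeta(s)=\int_s^t\alpha\phi\,ds'$. We write $\zeta_0=\zeta(0)$ and use $\alpha\phi=-\partial_s\zeta$ to obtain

$$H\equiv\int_0^t(\phi,\alpha\phi)\,ds=\mathrm{Re}\,\hat\zeta_0(q)-\tfrac12(\zeta_0,K\zeta_0). \tag{21}$$

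Since $(\zeta_0,K\zeta_0)\ge K(q)|\hat\zeta_0(q)|^2$, we have $H\le1/(2K(q))$. The Cauchy–Schwarz inequality gives $H^2\le|\hat\zeta_0(q)|^2\le c_+tH$, so also $H\le c_+t$.

By (9),

$$\frac{\partial\hat\varepsilon(q,t)}{\partial g_{x,n}}=-\frac{\Xi'(g_{x,n})}N\int_0^t\phi_x^*\,\alpha_x\,b(s-n)\,ds.$$

We square this, use $\int b=1$ in the Cauchy–Schwarz inequality, and sum over $x$ and $n$. Equation (7) then gives $S(q)\le c_+\sup|\Xi'|^2\,\langle H\rangle$, which is the upper bound.

For soft $q$ we have $(e_q,\phi)=1$, so $\|\phi\|_2\ge1$ and $H\ge c_-t$. Equations (9) and (21) give $\mathrm{Re}\,R(q)=\langle\mathrm{Re}\,\hat\zeta_0(q)\rangle\ge c_-t$. The lower bound follows from (16), with $c_2=c_-^2/(3I)$.

We can now rank the eigenvalues. A stiff mode has $|Q_1|,|Q_2|\ge4/L$, and therefore

$$\lambda_k\le\frac{c_1}{4N}\big(Q_1^{-2}+Q_2^{-2}\big)\le\frac{c_1}{32}.$$

The four modes with $|k|=1$ have $\lambda_k\ge c_2t/4\pi^2$. Beyond a time that does not depend on $L$, the first four principal directions thus lie in the null space. At any such time and for $L$ large enough, (13) shows that they are exactly the four bands seen in [1].

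To bound the total weight of the stiff modes, let $n$ and $j$ be the larger and smaller of $|k_1|$ and $|k_2|$. Up to numerical factors, $K(q)$ is at least $j^2/n^2$. The stiff eigenvalues therefore sum to at most a constant times

$$\sum_{n\le L}\frac1{n^2}\sum_{j\ge1}\min\Big(t,\frac{n^2}{j^2}\Big)\le2\sqrt t\,(1+\ln L).$$

The null space explains a fraction $1-O(\ln L/\sqrt t)$ of the variance. In contrast with (15), it takes over once $t\gg\ln^2L$.

For quenched thresholds we obtain a weaker statement, which makes precise the argument of [2]. The field $K\varepsilon$ has zero mean, so its negative part has $\ell^2$ norm at least $\frac12\|K\varepsilon\|_1$. Also, $\dot\varepsilon$ differs from $\max(-K\varepsilon,0)$ by at most a constant $c_3$. Hence

$$\frac12\frac d{dt}(\varepsilon,K\varepsilon)=(K\varepsilon,\dot\varepsilon)\le-\tfrac14\|K\varepsilon\|_1^2+c_3\|K\varepsilon\|_1.$$

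At fixed $L$, the norms $\|K\varepsilon\|_1$ and $(\varepsilon,K\varepsilon)^{1/2}$ are equivalent on the stiff modes. These modes therefore remain bounded for all time. Whenever the mean square nonaffine displacement grows without bound, the fraction explained by the null space tends to one.

## 5. Discussion and Conclusion

The link between principal directions and soft modes was a numerical observation in [1]. Equation (13) extends it to the whole long-wavelength spectrum of a nonlinear interacting model. The flow rule enters only through $\chi$ and the covariance of $\eta$. Both can be measured from the macroscopic strain, so the spectrum can be tested without adjustable parameters.

The result also changes the interpretation of the leading components. Their share of the variance depends on the order in which size and observation time are taken large, and it vanishes as $1/\ln L$ at fixed time. Their absolute size per unit strain is the more informative quantity, because it must diverge at yielding. This is compatible with the vanishing of instantaneous rate fluctuations reported in [17], since $D$ is integrated over time and divided by the strain.

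The derivations have limits. The constant in (6) grows with $T$, so Result 1 takes the large-size limit first and does not reach quasistatic flow at fixed $L$. It requires a smooth flow rule, and the model omits convection and tensorial plasticity. Dominance of the soft modes is proved unconditionally only for annealed thresholds. Extending (6) uniformly in time for quenched thresholds would be a step towards deriving the size dependence of the long-time diffusivity.
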